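\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\cO{\mathcal{O}}
\def\MM{\mathrm{M}}
\def\HH{\mathcal{H}}
\def\HB{\overline{\mathcal{H}}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\BB{\mathcal{B}}
\def\GG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\cC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\AA{\mathbb{A}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\pic{\mathrm{Pic}}
\def\vs{\mathrm{vs}}
\def\length{\mathrm{length}\:}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}

\title{The Frobenius map, wobbly rank $2$ vector bundles and their line subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

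\begin{document}
\maketitle

\section{Introduction}

Fix a smooth projective curve $X$ of genus $g\geq 2$ over an algebraically closed field $k$ of odd characteristic $p$, with relative Frobenius $F:X\ra X_1$. Write $\MM_X$ for the moduli space of semi-stable rank $2$ bundles with trivial determinant. The Verschiebung is the rational map
$$V:\MM_{X_1}\dashrightarrow \MM_X,\qquad E'\longmapsto F^*E'.$$
By Cartier's theorem, its fibre over a stable bundle $E$ is the scheme of trace-free connections on $E$ with zero $p$-curvature.

\bigskip

Laszlo and Pauly \cite{lp1,lp2} studied the fibres and the image of $V$ for $g=2$ and $p=2,3$ by means of explicit equations; for $p=3$ they found the degree $11$. For a general curve the degree is now known for all odd $p$, by Osserman \cite{os} and Lange--Pauly \cite{lap} in genus $2$, and by Kondo--Wakabayashi \cite{kw} and Zhang \cite{zh} in every genus. The degree only describes the general fibre. When $E$ specializes to a \emph{wobbly} bundle, that is, one with a nonzero nilpotent Higgs field, some points of the fibre can become Frobenius-destabilized and are lost.

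\bigskip

In this paper we compute the length of the fibre over \emph{every} stable bundle on \emph{every} curve, for $p$ large with respect to $g$. The answer is given by the line subbundles of $E$. Let $Q_d(E)$ be the Quot scheme of rank $1$ subsheaves of $E$ of degree $-d$. It may be singular or of excess dimension. We denote by $\chi$ the $\ell$-adic Euler characteristic and put
\begin{equation}\label{defZ}
P_E(t)=\sum_d\chi(Q_d(E))\,t^d,\qquad Z_E(t)=\frac{P_E(t)}{(1-t)^{2g-2}}.
\end{equation}
For stable $E$ the series $P_E$ is a polynomial, because $Q_d(E)$ is empty for $d\leq0$ and is a projective bundle over $\pic^{-d}(X)$ for $d\geq 2g-2$. The series $Z_E$ counts saturated subsheaves; it is the Euler characteristic version of the Eisenstein series of $E$ (see \cite{kap}). Our main result (Theorem \ref{main}) is the formula
\begin{equation}\label{formula}
\length V^{-1}(E)=p^{g-1}\Bigl(1+\frac12\sum_{\zeta^p=1,\ \zeta\neq1}Z_E(\zeta)\Bigr),
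\end{equation}
where $\zeta$ runs over complex roots of unity.

\bigskip

It follows that, for a stable bundle over a number field, the number of Frobenius descents modulo $p$ is a polynomial in $p$, and that this polynomial determines all the $\chi(Q_d(E))$ (Corollary \ref{poly}). We also compute the degree of the $p$-curvature map on the connections of $E$. This gives a statement about complex curves: $0<(-1)^{g-1}P_E(1)\leq 8^{g-1}$, with equality exactly when $E$ is not wobbly (Proposition \ref{pcurv}). In particular \eqref{formula} is positive for large $p$.

\bigskip

The proof takes place in the moduli space of connections, which Simpson \cite{si} partitioned into Lagrangian leaves. The leaf of connections on a general bundle degenerates to the leaf of $E$ together with a residual cycle. The main step is to compute the class of this cycle over $\CC$ (Theorem \ref{loss}). We do so by an index theorem which reads $\chi(Q_d(E))$ from the homology class of the leaf of $E$ (Proposition \ref{index}). We then reduce modulo $p$ and use two known counts: the degree of $V$ for a general curve, and Wakabayashi's formula \cite{wa} for dormant opers. The appendix computes $P_E$ when $E$ is not wobbly.

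\bigskip

The index theorem is modelled on Kashiwara's \cite{kas}. It is applied to the families of Quot schemes underlying Laumon's Eisenstein sheaves \cite{lau2}, and uses an invariant $1$-form on the Jacobian as in \cite{fk}. The closedness of the leaves over $\CC$, which we recover on the way, is due to Dimakis and Schulz \cite{ds}. Our bound on $p$ comes from spreading out and is not explicit. We make no claim for smaller $p$ or for higher rank.

\section{Preliminaries on $\lambda$-connections}

In this section $k$ is algebraically closed of characteristic $\neq2$, possibly $0$. We write $\omega=\omega_X$ and $n=3g-3$. Unless otherwise stated, a bundle has rank $2$ and trivialized determinant. We denote by $\MM^s\subset\MM_X$ the stable locus. A stable bundle which is not wobbly is called \emph{very stable}; this is an open condition.

\subsection{Moduli spaces}\label{moduli}

A $\lambda$-connection on $E$ is a $k$-linear map $\nabla:E\ra E\otimes\omega$ which satisfies $\nabla(fe)=f\nabla e+\lambda e\otimes df$ and induces $\lambda d$ on $\det E$. For $\lambda=0$ it is a trace-free Higgs field. Let $\HB\ra\AA^1$ be the quasi-projective moduli space of semi-stable $\lambda$-connections (see \cite{si,lan}). The stable locus $\HH$ is smooth over $\AA^1$ of relative dimension $2n$ and has a universal family \'etale locally. For a family of curves its formation commutes with base change. A subscript $\lambda$ denotes the fibre over $\lambda\in\AA^1$.

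Let $U\subset\HH$ be the open set where $E$ is stable, and $\pi:U\ra\MM^s$ the forgetful map. Then $U\ra\MM^s\times\AA^1$ is a torsor under $T^*\MM^s$. We write
$$L_E=\pi^{-1}(E)\cap\HH_1\cong\AA^n.$$
Let $W\subset\HB$ be the closed set where $E$ is not semi-stable. A strictly semi-stable $\lambda$-connection is an extension of two line bundles of degree $0$, so $W\subset\HH$. Moreover $\pi$ extends to a morphism $\HB\setminus W\ra\MM_X$. Consequently:
\begin{itemize}
\item[$(*)$] if points of $U$ converge in $\HB$ and their images converge in $\MM^s$, then the limit lies in $U\cup W\subset\HH$.
\end{itemize}
For this reason the singularities of $\HB$ will play no role.

\subsection{Connections on unstable bundles}

Let $(E,\nabla)\in W$ and let $A\subset E$ be the line subbundle of positive degree. The second fundamental form $s:A\ra A^{-1}\omega$ is nonzero by semi-stability. Its divisor $D$ has degree $2j$, where $\deg A=g-1-j$ and $0\leq j\leq g-2$. The pairs $b=(A,D)$ with $A^2\cong\omega(-D)$ form a finite \'etale cover $\BB_j$ of $S^{2j}X$. We say that $b$ is reduced if $D$ is.

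We obtain a stratification of $W$ by locally closed subsets $W^j$, with maps $W^j\ra\BB_j$. Let $\LL_b$ be the fibre over $b$, and put $L_b=\LL_b\cap\HH_1$ and $L_b^0=\LL_b\cap\HH_0$. The following facts are essentially known (see \cite{si}, and \cite{hh} for $\lambda=0$). We need them in all odd characteristics as well.

\begin{lem}\label{leaves}
\begin{enumerate}
\item The map $W^j\ra\BB_j\times\AA^1$ is a composite of two torsors under vector bundles, of ranks $2j$ and $n-2j$.
\item The map $-\det:L_b^0\ra H^0(\omega^2)$ is the base change of the squaring map $H^0(\omega_{|D})\ra H^0(\omega^2_{|D})$.
\item If $b$ is reduced, $\LL_b$ is closed in $\HB$.
\end{enumerate}
\end{lem}

\begin{proof}
We normalize $s$ by an automorphism of $A$. In a local splitting $E=A\oplus A^{-1}$ we have
$$\nabla=\lambda d+\begin{pmatrix}a&c\\ s&-a\end{pmatrix}.$$
A change of splitting alters $a$ by an arbitrary local section of $sA^2=\omega(-D)$. Thus $(\lambda d+a)_{|D}$ is a well-defined element of a torsor under $H^0(\omega_{|D})$. Conversely, lift such an element to local $\lambda$-connections on $A$. Their differences are $s$ times a cocycle with values in $A^2$, and this cocycle determines $E$. The local choices of $c$ form a torsor under $A^2\omega$, which has $h^1=0$ and $h^0=n-2j$. The construction works in families and proves 1.

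For $\lambda=0$ we have $-\det\nabla=a^2+cs$. Multiplication by $s$ identifies $H^0(A^2\omega)$ with the kernel of $H^0(\omega^2)\ra H^0(\omega^2_{|D})$. This proves 2.

For 3, take a family of semi-stable $\lambda$-connections $(\EE,\nabla)$ over a discrete valuation ring $R$ with generic point in $\LL_b$. After scaling, the inclusion of $A$ extends to a map $\iota:A\otimes R\ra\EE$ which is nonzero on the special fibre. Then $\nabla\iota\wedge\iota=\kappa s$ with $\kappa\in R$. Let $D'$ be the zero divisor of $\iota$ on the special fibre. The subbundle $A(D')$ has positive degree, so its second fundamental form is nonzero. Hence $\kappa$ is a unit and $2D'\leq D$. Since $D$ is reduced, $D'=0$ and the special point lies in $\LL_b$.
\end{proof}

\begin{lem}\label{chow}
The Chow group $A_n(W_1)$ is generated by the $[L_b]$ with $b$ reduced.
\end{lem}

\begin{proof}
By Lemma \ref{leaves} (1) the pull-back $A_0(\BB_j)\ra A_n(W^j_1)$ is surjective. Every zero-cycle on the smooth variety $\BB_j$ can be moved into the dense open set of reduced pairs, and for these $L_b$ is closed. We conclude by the localization sequence and induction on the strata.
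\end{proof}

\subsection{Connections acquiring a pole}

\begin{lem}\label{pole}
Let $R$ be a discrete valuation ring with uniformizer $v$, and let $(\EE',\nabla')$ be a $\lambda$-connection on a smooth projective curve over $R$, with $\lambda\in R$. Let $\EE$ be a bundle with the same generic fibre as $\EE'$, and $\nabla$ the induced $\lambda$-connection on that fibre. If $\nabla$ has a pole of order $m>0$ on $\EE$ along the special fibre, then the Higgs field $\theta=v^m\nabla \bmod v$ is nonzero and nilpotent.
\end{lem}

\begin{proof}
Multiply the identification of the generic fibres by a power of $v$, so as to get $f:\EE'\ra\EE$ with nonzero reduction $f_0$. The equality $v^m\nabla f=v^mf\nabla'$ gives $\theta f_0=0$. So the trace-free field $\theta$ has zero determinant.
\end{proof}

In particular, if a morphism $T\ra\MM^s$ has image in the very stable locus, then $U\times_{\MM^s}T$ is closed in $\HB\times T$.

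\section{Specializing the space of connections}

\subsection{The residue of the Liouville form}\label{coord}

Here $k=\CC$. On an \'etale neighbourhood of a point of $\MM^s$ we choose coordinates $x=(x_1,\dots,x_n)$, a universal bundle $\EE$ and a relative connection $\nabla^0$. Points of $U$ are then written
$$(x,\xi,\lambda)=(\EE_x,\lambda\nabla^0_x+\xi),\qquad \xi=\sum\xi_i\,dx_i\in T_x^*\MM^s.$$

Let $\DD$ be the determinant line bundle on the stack of all bundles. We use the following theorem (\cite{fa}; \cite{bf} Proposition 4.1.4): the stack of connections is the twisted cotangent stack associated with $\DD$. Concretely, a relative connection on a family of bundles over a base $S$ induces a connection on $\DD_S$, compatibly with base change and with isomorphisms. Adding a Higgs field $\xi$ to the former adds to the latter the $1$-form obtained by pairing $\xi$ with the Kodaira--Spencer map. We scale the Serre duality pairing so that no constant appears here.

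\begin{lem}\label{residue}
Let $v\mapsto y(v)$ be a holomorphic map from a disc to $\HH$ with $y(0)\in W$ and $\lambda(0)\neq0$. Suppose that $y(v)=(x(v),\xi(v),\lambda(v))\in U$ for $v\neq0$, with $x$ holomorphic at $0$. Then $\lambda^{-1}\sum\xi_i\,dx_i$ has a simple pole at $v=0$, with positive residue.
\end{lem}

\begin{proof}
After dividing by $\lambda(v)$ we may take $\lambda=1$. We have two families: a family $(\EE'_v,\nabla'_v)$ defining $y$, and $(\EE_{x(v)},\nabla^0+\xi(v))$. After replacing $v$ by $v^2$ they are isomorphic over $\CC((v))$.

By \cite{ray} there is a line bundle $N$ of degree $g-1$ with $H^0(\EE_{x(0)}\otimes N)=0$. The corresponding theta function $\vartheta$ is a section of $\DD$ which is nonzero at $\EE_{x(0)}$. By Riemann--Roch it vanishes at every unstable bundle. So it vanishes to some order $l>0$ on the family $\EE'$.

Let $\delta$ be the induced connection on $\DD$ over $\CC((v))$. On the first family $\delta$ is regular, so $\delta\vartheta/\vartheta-l\,dv/v$ is regular. On the second family $\delta\vartheta/\vartheta-\sum\xi_i\,dx_i$ is regular. The lemma follows.
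\end{proof}

In particular $x$ cannot be constant. By $(*)$, this shows that $L_E$ is closed in $\HB_1$, as was proved by other means in \cite{ds}.

\subsection{The residual cycle}\label{residual}

Let $k$ again be any algebraically closed field of characteristic $\neq 2$, and let $E$ be stable. Consider a smooth connected pointed curve $(T,0)$ and a morphism $T\ra\MM^s$, $\tau\mapsto E_\tau$, such that $E_0=E$ and $E_\tau$ is very stable for $\tau\neq0$. Let $\GG\subset\HB_1\times T$ be the closure of $U_1\times_{\MM^s}T$. It is flat over $T$ and lies in $\HH_1\times T$ by $(*)$. By Lemma \ref{pole} its fibre over $\tau\neq0$ is $L_{E_\tau}$.

A \emph{limit datum} for $E$ consists of such a curve, finitely many reduced pairs $b_i$ and integers $m_i$, such that
\begin{itemize}
\item[(a)] $L_E$ is closed in $\HH_1$, hence in $\HB_1$;
\item[(b)] the cycle $[\GG_0]-[L_E]$, which is then supported on $W_1$, is rationally equivalent on $W_1$ to $\sum m_i[L_{b_i}]$.
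\end{itemize}
We denote by $a_j$ the sum of the $m_i$ with $b_i\in\BB_j$.

In characteristic $0$ limit data always exist. Indeed very stable bundles are dense \cite{lau}, (a) follows from the complex case, and (b) from Lemma \ref{chow}. We introduce the rational functions
\begin{equation}\label{Zj}
Z_j(t)=(-1)^{g-1}\frac{t^{g-1-j}(1+t)^{2j}}{(1-t)^{2g-2}},\qquad
Z_{\vs}(t)=\frac{(-1)^{g-1}2^g}{(1-t)^{2g-2}}\sum_d\binom{2g-2}{2d+1-g}t^d.
\end{equation}
By the appendix, $Z_E=Z_\vs$ for a very stable bundle $E$ over $\CC$.

\begin{thm}\label{loss}
In characteristic $0$, any limit datum for $E$ satisfies
\begin{equation}\label{losseq}
Z_E(t)=Z_{\vs}(t)-\sum_{j=0}^{g-2}a_jZ_j(t).
\end{equation}
\end{thm}

Since the $Z_j$ are linearly independent, the $a_j$ depend only on $E$. The proof occupies the next section.

\section{An index theorem}

We may assume $k=\CC$. We fix a limit datum, an integer $d$, and a nonzero form $\alpha\in H^0(\omega)$ which does not vanish at any point of the divisors of the $b_i$. Let
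$$\Phi=\{(E,\theta)\in\HH_0\ |\ \det\theta=-\alpha^2\}.$$
The Hitchin map on $\HB_0$ is proper with fibres of dimension $n$ (see \cite{fa}). So $\Phi$ has dimension $n$ and its closure in $\HB_0$ is compact.

\subsection{A cycle on the reducible Hitchin fibre}

Let $q:\cQ\ra\MM^s$ be the relative Quot scheme, a proper map with fibres $Q_d(E)$. Let $\nu:\cQ\ra\pic^{-d}(X)$ send $\iota:N\hookrightarrow E$ to $N$. We regard $\alpha$ as an invariant $1$-form on $\pic^{-d}(X)$.

In the relative Quot scheme over $\HH_0$, let $\widetilde R$ be the closed subscheme of triples $(E,\theta,N)$ with $\deg N=-d$ and $(\theta+\alpha)(E)\subset N\omega$. It maps to $\Phi$. This map is finite, because $N\omega$ lies between the nonzero image of $\theta+\alpha$ and its saturation. Let $R$ be the push-forward of the $n$-dimensional part of the cycle $[\widetilde R]$.

\begin{lem}\label{zero}
The scheme $\cQ$ is smooth of dimension $2d+2g-2$. Over $U_0=T^*\MM^s$, the scheme $\widetilde R$ is the zero scheme of the section
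$$(y,\theta)\longmapsto q^*\theta-2\nu^*\alpha$$
of the pull-back of $\Omega^1_{\cQ}$ to $\cQ\times_{\MM^s}T^*\MM^s$. This section is regular.
\end{lem}

\begin{proof}
Deformations of $\iota:N\ra E$ are governed by the complex of sheaves
$$\End_0(E)\oplus\cO_X\lra N^{-1}E,\qquad (f,c)\longmapsto f\iota-\iota c.$$
We have $\mathbb{H}^0=0$ by stability, and $\mathbb{H}^2=0$ because the map is generically surjective. This gives smoothness and, by Riemann--Roch, the dimension. It also gives an exact sequence
$$T\cQ\xrightarrow{(dq,d\nu)}H^1(\End_0E)\oplus H^1(\cO_X)\lra H^1(N^{-1}E)\lra0,$$
which holds in families and after any base change. By duality, the equality $q^*\theta=\nu^*\beta$ holds if and only if there is a map $\psi:E\ra N\omega$ with
\begin{equation}\label{dual}
\psi\iota=\beta,\qquad\theta=\iota\psi-\beta/2.
\end{equation}
For $\beta=2\alpha$ this is the condition defining $\widetilde R$; note that the first equation is the trace of the second. The section is regular since $\dim\widetilde R\leq n$.
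\end{proof}

\begin{lem}\label{binom}
If $b=(A,D)\in\BB_j$ is one of the $b_i$, then $R\cdot L_b^0=\binom{2j}{d-(g-1-j)}$.
\end{lem}

\begin{proof}
By Lemma \ref{leaves} (2), $L_b^0\cap\Phi$ consists of $2^{2j}$ points, given by the choices $a=\pm\alpha$ at the points of $D$. At these points $\det$ is \'etale on $L_b^0$. So $\Phi$ is smooth there and transversal to $L_b^0$.

At such a point $\theta+\alpha$ vanishes nowhere on $X$: its entry $s$ is nonzero outside $D$, and its trace is nonzero on $D$. Over a neighbourhood in $\Phi$, the image of $\theta+\alpha$ is therefore a line subbundle $N\omega$. Hence $\widetilde R\ra\Phi$ is an isomorphism over this neighbourhood if $\deg N=-d$, and has empty fibres otherwise.

The second row of $\theta+\alpha$ is $(s,\alpha-a)$. So the map $N\ra A^{-1}$ has simple zeros at the points of $D$ where $a=\alpha$, and no other zeros. If there are $i$ such points, then $-\deg N=g-1-j+i$.
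\end{proof}

\subsection{Moving the cycle to $\HH_1$}

Let $B\subset\MM^s$ be a compact semi-algebraic neighbourhood of $E$, and put $Y=\pi^{-1}(B)\cup W\subset\HH$. By $(*)$ it is closed in $\HB$, so $\Phi\cap Y$ is compact.

Restricting $R$ to a compact semi-algebraic neighbourhood of $\Phi\cap Y$ gives a finite $2n$-chain in $\HH_0$ whose boundary is disjoint from $Y$. Since $\HH\ra\CC$ is a submersion, the flow of a vector field moves this chain into the fibres $\HH_\lambda$ for small real $\lambda$. There is a $\lambda_0>0$ such that the boundary stays disjoint from $Y$ for $0\leq\lambda\leq\lambda_0$. Intersection with these chains defines linear forms on Borel--Moore homology,
$$I_\lambda:H^{BM}_{2n}(Y_\lambda)=H^{2n}(\HH_\lambda,\HH_\lambda\setminus Y_\lambda)\lra\ZZ.$$
The form $I_0$ is intersection with $R$. If $\gamma:\CC^n\times[0,\lambda_0]\ra Y$ is a proper continuous map over $[0,\lambda_0]$, then $I_\lambda(\gamma_\lambda)$ does not depend on $\lambda$.

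Multiplication by $\lambda_0$ identifies $Y_1$ with $Y_{\lambda_0}$ and preserves the fibres of $\pi$ and the $\LL_b$. Let $I$ be the form on $H^{BM}_{2n}(Y_1)$ which corresponds to $I_{\lambda_0}$. For $b_i\in\BB_j$, Lemmas \ref{leaves} and \ref{binom} give
\begin{equation}\label{Ileaf}
I(L_{b_i})=\binom{2j}{d-(g-1-j)}.
\end{equation}
This argument does not apply to $L_E$, since $\pi^{-1}(E)$ is not closed at $\lambda=0$ when $E$ is wobbly. We will first bend $L_E$ into a non-holomorphic cycle.

\begin{prop}\label{index}
For every $G$ in the interior of $B$,
$$I(L_G)=(-1)^{g-1}\chi(Q_d(G)).$$
\end{prop}

\begin{proof}
We take coordinates as in section \ref{coord}, centred at $G$. We write $\bar x$ for the covector $\sum\bar x_i\,dx_i$, and put $\rho=|x|^2\circ q$. For $\varepsilon$ small, the ball $B_\varepsilon=\{|x|\leq\varepsilon\}$ lies in $B$ and has the following properties.
\begin{itemize}
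\item[(i)] For $0<|x|\leq\varepsilon$, the Higgs field $\bar x\in T^*_x\MM^s$ is not nilpotent.
\item[(ii)] $\varepsilon^2$ is a regular value of $\rho$, and $q^{-1}(B_\varepsilon)$ has the homotopy type of $Q_d(G)$.
\end{itemize}
Property (ii) is standard for a proper semi-algebraic function. If (i) failed for all $\varepsilon$, the curve selection lemma would give a nonconstant real analytic arc $x(v)$ with $x(0)=0$ and $\bar x(v)$ nilpotent. The nilpotent cone is a conic Lagrangian subvariety \cite{lau}, so the Liouville form vanishes on any arc in it. Thus $\sum\bar x_i\,dx_i=0$ along the arc. Taking real parts shows that $|x|^2$ is constant, a contradiction.

\medskip

For $(u,\lambda)\in[0,1]\times[0,\lambda_0]$ we define $\gamma_{u,\lambda}:\CC^n\ra Y_\lambda$ by
$$\gamma_{u,\lambda}(\xi)=(x,\xi,\lambda),\qquad x=-\min(u,\varepsilon/|\xi|)\,\bar\xi.$$
We claim that $\gamma$ is proper on $\CC^n\times\Sigma$ for every compact semi-algebraic set $\Sigma$ of parameters not containing $(0,0)$.

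Otherwise there is a sequence with $|\xi|\ra\infty$ whose images converge, necessarily to a point of $W$. Curve selection gives a real analytic arc $(y(v),x(v),u(v))$ with $y(0)\in W$ and $(u(v),\lambda(v))\in\Sigma$, such that $y(v)=\gamma_{u(v),\lambda(v)}(\xi(v))$ for $v>0$. The maps $y$ and $x$ extend holomorphically to a disc, and $\xi$ has a pole at $0$. By Lemma \ref{pole} its leading coefficient is nilpotent. If $x(0)\neq0$, this coefficient is a nonzero multiple of $\bar x(0)$, contrary to (i).

So $x(0)=0$. Since $|x|=\min(u|\xi|,\varepsilon)$, we have $u(0)=0$, and therefore $\lambda(0)>0$. By Lemma \ref{residue},
$$\mathrm{Re}\sum\xi_i\frac{dx_i}{dv}\lra+\infty\qquad\text{as } v\ra0^+.$$
In particular $x$ is not constant, so $|x|^2$ is increasing for small $v>0$. But $\bar x=-c\,\xi$ with $c=c(v)>0$. The left-hand side therefore equals $-\frac1{2c}\frac{d}{dv}|x|^2\leq0$. This contradiction proves the claim.

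\medskip

The map $\gamma_{0,\lambda_0}$ parametrizes the rescaled leaf $L_G$ with its complex orientation. By the claim, for every $u\in(0,1]$,
$$I(L_G)=I_{\lambda_0}(\gamma_{0,\lambda_0})=I_{\lambda_0}(\gamma_{u,\lambda_0})=I_0(\gamma_{u,0}).$$
We take $u$ small. On the part $|\xi|\geq\varepsilon/u$ of $\gamma_{u,0}$ we have $|x|=\varepsilon$ and $\det\xi=(|\xi|/\varepsilon)^2\det\bar x$. By (i) this is uniformly large, so that part misses $\Phi$. The remaining part is the graph $\xi=-\bar x/u$ over $B_\varepsilon$. Its orientation is $(-1)^n$ times that of $B_\varepsilon$.

By Lemma \ref{zero} and the projection formula, $(-1)^nI_0(\gamma_{u,0})$ is the Euler number of $\Omega^1_{\cQ}$ on $q^{-1}(B_\varepsilon)$, relative to the section
$$-u^{-1}\partial\rho-2\nu^*\alpha$$
on the boundary. For small $u$, this section is homotopic to $\partial\rho$ through sections which do not vanish on the boundary. The gradient of $\rho$ points outwards. By the Poincar\'e--Hopf theorem and (ii), the Euler number is $(-1)^{\dim\cQ}\chi(Q_d(G))$. Finally $\dim\cQ$ is even and $n\equiv g-1$ modulo $2$.
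\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
Over a small closed disc around $0\in T$, the family $\GG$ maps properly to $Y_1$. Hence for small $\tau\neq0$
$$[L_{E_\tau}]=[L_E]+\sum m_i[L_{b_i}]\qquad\text{in } H^{BM}_{2n}(Y_1).$$
We apply $I$. Proposition \ref{index} and \eqref{Ileaf} give
$$(-1)^{g-1}\bigl(\chi(Q_d(E_\tau))-\chi(Q_d(E))\bigr)=\sum_ja_j\binom{2j}{d-(g-1-j)}.$$
Now multiply by $t^d$, sum over $d$, and use Proposition \ref{verystable} for $E_\tau$.
\end{proof}

\section{The fibres of $V$}

We can now prove the formula announced in the introduction.

\begin{thm}\label{main}
For each $g\geq2$ there is an integer $p_0(g)$ with the following property. Let $X$ be any smooth projective curve of genus $g$ over an algebraically closed field of characteristic $p>p_0(g)$, and let $E\in\MM_X$ be any stable bundle. Then the scheme $V^{-1}(E)$ is finite, of length
$$p^{g-1}\Bigl(1+\frac12\sum_{\zeta^p=1,\ \zeta\neq1}Z_E(\zeta)\Bigr).$$
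\end{thm}

\subsection{Connections with zero $p$-curvature}

Let $p\geq5$. By Cartier descent (\cite{katz} Theorem 5.1), the canonical connection on $F^*E'$ defines a morphism $\MM_{X_1}\ra\HB_1$. The preimage of $\HH_1$ is the stable locus of $\MM_{X_1}$. It is identified with the closed subscheme $\cC\subset\HH_1$ of connections with zero $p$-curvature. Thus $\cC$ is smooth of dimension $n$, and $V^{-1}(E)=\cC\cap L_E$ as schemes.

Let $L$ be an $n$-cycle on $\HH_1$ whose support is closed in $\HB_1$. Since $\MM_{X_1}$ is projective, this support meets $\cC$ in a complete scheme. So the intersection number $\cC\cdot L$ is defined. If $L$ is a closed affine space, such as $L_b$ with $b$ reduced, then $\cC\cap L$ is finite and $\cC\cdot L$ is its length.

We use the following two results.
\begin{itemize}
\item[(A)] (\cite{kw} Theorem 5.3, in the closed form of \cite{zh}, proof of Theorem 1.) For a general curve,
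$$\deg V=p^{g-1}+\Bigl(\frac p2\Bigr)^{g-1}\sum_{i=1}^{p-1}\sin^{2-2g}\frac{\pi i}{2p}.$$
\item[(B)] (\cite{mo} for reducedness, \cite{wa} Corollary 6.3.1 for the number.) Let $e_1,\dots,e_r$ be odd integers between $1$ and $p-2$. On a general $r$-pointed curve of genus $g$, the logarithmic $\mathrm{PGL}_2$-opers with zero $p$-curvature and exponent differences $\pm e_l$ form a finite reduced scheme of length
$$\frac{p^{g-1}}{2^{2g-1}}\sum_{i=1}^{p-1}\frac{\prod_l\sin(e_l\pi i/p)}{\sin^{2g-2+r}(\pi i/p)}.$$
\end{itemize}

\begin{prop}\label{counts}
Let $X$ be any curve of genus $g$. For $G$ very stable and $b\in\BB_j$ reduced,
$$\cC\cdot L_G=p^{g-1}\Bigl(1+\frac12\sum_\zeta Z_\vs(\zeta)\Bigr),\qquad
\cC\cdot L_b=\frac{p^{g-1}}2\sum_\zeta Z_j(\zeta),$$
where $\zeta$ runs over the nontrivial $p$-th roots of unity.
\end{prop}

\begin{proof}
Let $(X,G)$ or $(X,b)$ vary over a smooth base $S$. The intersections form a scheme which is affine over $S$. It is also proper. Indeed, over a discrete valuation ring the descended bundle has a semi-stable limit after a finite extension. Its Frobenius pull-back is a family of semi-stable connections, to which we apply Lemma \ref{pole} or the proof of Lemma \ref{leaves} (3). So this scheme is finite over $S$. It is locally defined by $n$ equations in a smooth $S$-scheme of relative dimension $n$, hence it is flat.

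The pairs $(X,G)$ form a smooth irreducible stack, and the triples $(X,A,D)$ form a finite \'etale cover of the stack of pairs $(X,D)$. We may therefore assume that $(X,G)$, respectively $(X,D)$, is general.

For $t=e^{2\sqrt{-1}\varphi}$, the formulae \eqref{Zj} become
\begin{equation}\label{trig}
Z_j(t)=\frac{(2\cos\varphi)^{2j}}{(2\sin\varphi)^{2g-2}},\qquad
Z_\vs(t)=2^{1-g}\Bigl(\sin^{2-2g}\frac\varphi2+\cos^{2-2g}\frac\varphi2\Bigr).
\end{equation}
Summing over $\varphi=\pi i/p$ shows that the first equality is (A).

For the second, let $(E,\nabla)\in\cC\cap L_b$, and let $\tilde E\subset E$ be the preimage of $A^{-1}(-2D)$. Near a point of $D$ it has a basis $e_1,z^2e_2$, where $e_1$ spans $A$. So $\nabla$ is logarithmic on $\tilde E$, its residue has eigenvalues $0$ and $2$, and $A\ra(\tilde E/A)\otimes\omega(D)$ is an isomorphism. The projectivization is an oper as in (B), with $r=2j$ and all $e_l=p-2$.

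Conversely, write such an oper locally as a rank $2$ connection with zero $p$-curvature and residue eigenvalues $0,2$. Two elementary transformations along the eigenline of the nonzero eigenvalue change these to $0,1$ and then to $0,0$. The residue is now nilpotent. It equals its own $p$-th power because the $p$-curvature is zero, so it vanishes. We get a projective bundle with a regular connection and a section whose second fundamental form has divisor $D$. The square root $A$ of $\omega(-D)$ lifts it uniquely to a point of $\cC\cap L_b$.

These constructions are mutually inverse and work in families. Since $\sin((p-2)\varphi)=\pm\sin2\varphi$ for $\varphi=\pi i/p$, the second equality follows from (B) and \eqref{trig}.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{lem}\label{spread}
There is an integer $p_0(g)\geq3$ such that, in characteristic $p>p_0(g)$, every stable bundle on every curve of genus $g$ has a limit datum satisfying \eqref{losseq}. For fixed $g$, only finitely many polynomials $P_E$ occur in characteristics $\neq2$.
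\end{lem}

\begin{proof}
By boundedness, there is a family of pairs $(X,E)$ over a scheme $S$ of finite type over $\ZZ[1/2]$ in which every pair occurs. Only the integers $1\leq d\leq2g-3$ contribute to $P_E$, and each $\chi(Q_d(E))$ is a constructible function on $S$. This proves the second assertion.

For the first we use noetherian induction. It suffices to treat a dense open subset of an integral subscheme $S'\subset S$ with function field $K$ of characteristic $0$; what remains at the end lies over finitely many primes.

Choose a limit datum over $\overline K$. It satisfies \eqref{losseq} by Theorem \ref{loss}. The curve $T$, the pairs $b_i$, and the subvarieties and functions giving the rational equivalence in (b) are defined over a finite extension of $K$. They extend over an integral scheme $S''$ of finite type dominating $S'$. After shrinking $S''$, the following hold in all fibres. The $b_i$ are reduced, the $E_\tau$ with $\tau\neq0$ are very stable, $L_E$ is closed in $\HH_1$, and $P_E$ is constant. After shrinking again, the closure $\GG$, the cycle $[\GG_0]$ and the rational equivalence are compatible with passage to the fibres, by generic flatness. Hence every geometric point of $S''$ has the required limit datum. The image of $S''$ contains a dense open subset of $S'$.
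\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the limit datum given by Lemma \ref{spread}. By (a), the scheme $V^{-1}(E)$ is finite of length $\cC\cdot L_E$. The scheme $\GG\cap(\cC\times T)$ is proper over $T$, and $\cC\cap W_1$ is complete. Conservation of number (\cite{fu} section 10.2) and (b) give
$$\cC\cdot L_E=\cC\cdot L_{E_\tau}-\sum m_i\;\cC\cdot L_{b_i}\qquad(\tau\neq0).$$
By Proposition \ref{counts}, the right-hand side equals
$$p^{g-1}\Bigl(1+\frac12\sum_\zeta\bigl(Z_\vs(\zeta)-\sum_ja_jZ_j(\zeta)\bigr)\Bigr).$$
We conclude by \eqref{losseq}.
\end{proof}

\subsection{Applications}

We put
$$\mu(E)=(-1)^{g-1}\sum_d\chi(Q_d(E)).$$
In characteristic $p$, the determinant of the $p$-curvature defines a map $h:\HB\ra H^0(X_1,\omega_{X_1}^2)$ which is homogeneous of degree $2p$. On $\HB_0$ it is the Hitchin map followed by Frobenius \cite{lp3}. Moreover $(h,\lambda)$ is proper \cite{lan}. Pauly and Pham \cite{pp} showed that $h$ is finite on $L_E$ when $E$ is very stable.

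\begin{prop}\label{pcurv}
Let $E$ be stable.
\begin{enumerate}
\item If $p>p_0(g)$, the restriction of $h$ to $L_E$ is finite and flat, of degree $p^{3g-3}\mu(E)$.
\item In characteristic $0$ or $p>p_0(g)$, we have $0<\mu(E)\leq8^{g-1}$. Equality holds if and only if $E$ is very stable.
\end{enumerate}
\end{prop}

\begin{proof}
The restriction of $h$ to the closed subvariety $L_E$ is a proper map between affine spaces of dimension $n$. So it is finite and flat. For the same reason $(h,\lambda)$ is finite and flat on $\pi^{-1}(E_\tau)$ and on $\LL_{b_i}$. Computing at $\lambda=0$, we find the degrees $p^n2^n$ and $p^n4^j$, the latter by Lemma \ref{leaves} (2).

The degree over $H^0(\omega_{X_1}^2)$ is the same for all fibres of $\GG$, and is invariant under rational equivalence on $W_1$. Hence the degree on $L_E$ is $p^n(2^n-\sum a_j4^j)$. By \eqref{losseq} this equals $p^n\mu(E)$. This proves 1, and also $\mu(E)>0$.

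On the vector space $\pi^{-1}(E)$, of dimension $n+1$, the map $h$ is given by $n$ forms of degree $2p$. Their zero scheme in $\mathbb{P}^n$ has a finite part of length $p^n\mu(E)$ in $\{\lambda\neq0\}$. Its points in $\{\lambda=0\}$ are the nonzero nilpotent Higgs fields, up to scalars. If there are any, they contribute strictly positively to the B\'ezout number $(2p)^n$ (\cite{fu} section 12.3). This proves 2 in characteristic $p$. The case of characteristic $0$ follows by specialization, since $P_E$ and very stability are constructible.
\end{proof}

Put $y=2-t-t^{-1}$. By \eqref{trig} we have $Z_j=(4-y)^j/y^{g-1}$ and
$$Z_\vs=\sum_j2^{2g-1-2j}\binom{g-1}{2j}Z_j.$$
So \eqref{losseq} shows that there are unique integers $n_i(E)$ with
$$Z_E=\sum_{i=1}^{g-1}n_i(E)\,y^{-i},\qquad n_{g-1}(E)=\mu(E).$$
The sum $\sigma_i(p)=\frac12\sum_{l=1}^{p-1}(2\sin\frac{\pi l}p)^{-2i}$ is a polynomial in $p$ of degree $2i$ with positive leading coefficient (see \cite{za}). For example,
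$$\sigma_1(p)=\frac{p^2-1}{24},\qquad\sigma_2(p)=\frac{(p^2-1)(p^2+11)}{1440}.$$
Theorem \ref{main} now reads
\begin{equation}\label{gv}
\length V^{-1}(E)=p^{g-1}\Bigl(1+\sum_{i=1}^{g-1}n_i(E)\,\sigma_i(p)\Bigr).
\end{equation}

\begin{cor}\label{poly}
\begin{enumerate}
\item Let $E$ be a geometrically stable bundle on a curve over a number field. There is a polynomial $f_E$ of degree $3g-3$ such that, at almost all primes, the fibre of $V$ over the reduction of $E$ has length $f_E(p)$, where $p$ is the residue characteristic. The polynomials $f_E$ and $P_E$ determine each other.
\item For $p$ sufficiently large in terms of $g$, the length \eqref{gv} is positive for all $X$ and $E$. In particular $V$ is then surjective.
\end{enumerate}
\end{cor}

\begin{proof}
The polynomial $P_E$ is unchanged by almost all reductions. So 1 follows from \eqref{gv}, since $\mu(E)>0$ and the $\sigma_i$ have distinct degrees.

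By Lemma \ref{spread}, only finitely many polynomials in $p$ occur in \eqref{gv}, and each has positive leading coefficient. This gives the first assertion of 2. The strictly semi-stable classes $[N\oplus N^{-1}]$ are also in the image, because $F^*$ is an isogeny of Jacobians.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $g=2$, the curve $Q_1(E)$ is the divisor in $|2\Theta|$ attached to $E$, and the length is
$$p-\chi(Q_1(E))\,\frac{p^3-p}{24}.$$
A smooth divisor has $\chi=-8$. This gives $(p^3+2p)/3$, whose value at $p=3$ is the degree $11$ of \cite{lp2}. Each node lowers the length by $(p^3-p)/24$.
\item For $g=3$, write $\chi_d=\chi(Q_d(E))$. The length is
$$p^2\bigl(1-\chi_1\sigma_1(p)+(2\chi_1+\chi_2)\sigma_2(p)\bigr).$$
If $E$ has finitely many line subbundles of degree $-1$, then $\chi_1$ is their number, counted without multiplicities.
\end{enumerate}
\end{rem}

\section{Appendix: Quot schemes of very stable bundles}

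\begin{prop}\label{verystable}
If $k=\CC$ and $E$ is very stable, then
$$\chi(Q_d(E))=(-1)^{g-1}2^g\binom{2g-2}{2d+1-g}.$$
\end{prop}

\begin{proof}
By \eqref{dual} with $\beta=0$, a Higgs field killed by $q^*$ is nilpotent. So $q$ is smooth over $E$, and $Q=Q_d(E)$ is empty or smooth of dimension $e=2d+1-g$. We may assume $e\geq0$.

Take a Poincar\'e bundle on $X\times\pic^{-d}(X)$, normalized at a point of $X$. Represent the cohomology of the bundles $N^{-1}E$ by a complex of vector bundles $K^0\ra K^1$ on $\pic^{-d}(X)$. The class $K=K^0-K^1$ has rank $r=2d+2-2g$. By Grothendieck--Riemann--Roch its total Chern class is $\exp(-2\Theta)$.

In the bundle of lines $\mathbb{P}(K^0)$, the scheme $Q$ is the zero scheme of a section of $K^1(1)$, and it has the expected dimension. Put $\eta=c_1(\cO(1))$. Then
$$c(TQ)=c(K(1))=\sum_i\frac{(-2\Theta)^i}{i!}(1+\eta)^{r-i}.$$
For $0\leq i\leq\min(e,g)$, the push-forward of $\eta^{e-i}\cap[Q]$ is $c_{g-i}(-K)$. Since $\Theta^g=g!$, we get
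$$\int_Q\eta^{e-i}\frac{(2\Theta)^i}{i!}=2^g\binom gi.$$
Therefore $\chi(Q)$ is the coefficient of $\eta^e$ in
$$2^g(1+\eta)^r\Bigl(1-\frac\eta{1+\eta}\Bigr)^g=2^g(1+\eta)^{e+1-2g}.$$
This coefficient is $(-1)^e2^g\binom{2g-2}e$, and $e\equiv g-1$ modulo $2$.
\end{proof}

\end{document}
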